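\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\title[Comparison and minimal spreading for the Euler-Poisson-alignment system]{A comparison principle and minimal spreading for entropic solutions to the 1D Euler-Poisson-alignment system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euler-Poisson-alignment system, scalar balance law, continuous flux, comparison principle, convex order}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\dd{\mathrm{d}}
\def\pa{\partial}
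\def\A{\mathsf{A}}
\def\F{\mathsf{F}}
\def\dist{\mathsf{d}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\cD{\mathcal{D}}
\def\eps{\varepsilon}
\def\tA{\widetilde{\mathsf{A}}}
\def\tF{\widetilde{\mathsf{F}}}
\def\tM{\widetilde{M}}
\def\tU{\widetilde{U}}
\def\tX{\widetilde{X}}
\def\tw{\widetilde{w}}
\def\trho{\widetilde{\rho}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
Leslie and Tan select a weak solution of the one-dimensional pressureless Euler-Poisson-alignment system through a nonlocal scalar balance law, which they solve for Lipschitz fluxes and compactly supported densities. We prove that this law is well posed for fluxes that are only continuous in the unknown and integrable in time, and for all densities with a finite first moment, with stability in every Wasserstein distance. For radially nonincreasing communication protocols, including singular ones, we prove a comparison principle, which gives Lipschitz dependence on the flux in the uniform norm. We then characterize the selected solution without entropy conditions. In the attractive regime, for protocols no more singular than $|x|^{-1/2}$, it is the least element in convex order among all weak solutions with the same data. For every integrable power singularity, the same holds among solutions with an absolutely convergent alignment force. In the repulsive regime, it lies between the sticky particle solution and the solutions without atoms.
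\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the pressureless \emph{Euler-Poisson-alignment (EPA) system} on the line:
\begin{equation}\label{eq:EPA}
\begin{cases}
\,\,\pa_t\rho+\pa_x(\rho u)=0,\\
\,\,\pa_t(\rho u)+\pa_x(\rho u^2)=\kappa(\sgn*\rho)\rho+\rho\displaystyle\int_\R\phi(x-y)\big(u(y)-u(x)\big)\,\dd\rho(y),
\end{cases}
\end{equation}
with initial data $(\rho^0,u^0)$. The density $\rho(t)$ is a probability measure, $u$ is the velocity, and $\sgn(0)=0$. We call the regime $\kappa\le0$ \emph{attractive} and the regime $\kappa>0$ \emph{repulsive}. Our standing assumption on the \emph{communication protocol} $\phi$ is that
\begin{equation}\label{eq:phi}
\phi\ge0\text{ is even and locally integrable, and }\ \Phi(x)\triangleq\int_0^x\phi(y)\,\dd y\ \text{ grows at most linearly.}
\end{equation}
The growth condition is automatic in the usual case where $\phi$ is radially nonincreasing.

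Smooth solutions of \eqref{eq:EPA} break down for supercritical data \cite{ELT,CCTT}, and their weak continuations are not unique. When there are no forces, Brenier and Grenier \cite{BG} selected a continuation by imposing entropy conditions on a scalar equation for the distribution function $M$ of $\rho$. Nguyen and Tudorascu \cite{NT} did the same with the Poisson force, and Leslie and Tan \cite{LT23} with the alignment force. For the full system, Leslie and Tan \cite{LT26} derived the scalar balance law
\begin{equation}\label{eq:BL}
\pa_tM+\pa_x\big(\A(M,t)\big)=(\Phi*\rho)\,\pa_xM,\qquad\rho=\pa_xM,
\end{equation}
with the flux given in \eqref{eq:EPAflux} below. They write $\phi*M$ for $\Phi*\rho$. The entropy solution of \eqref{eq:BL} generates what they call the \emph{entropic solution} of \eqref{eq:EPA}. Their main result \cite[Theorem 3.1]{LT26} assumes that $\rho^0$ has compact support and that both $\A$ and $\pa_t\A$ are Lipschitz in the first variable, uniformly in time. It gives existence, uniqueness, and the bound
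\begin{equation}\label{eq:old}
\|M(t)-\tM(t)\|_{L^1(\R)}\le\|M^0-\tM^0\|_{L^1(\R)}+t\sup_{\tau\le T}|\A(\cdot,\tau)-\tA(\cdot,\tau)|_{\Lip}.
\end{equation}

More is known when one of the forces is absent. For $\phi=0$, data with finite second moments are treated in \cite{NS,BGSW,NT}, Wasserstein estimates go back to \cite{BBL,NS}, and Carrillo and Galtung \cite{CG} showed that the Lagrangian and entropy formulations agree. For $\kappa=0$, Galtung \cite{Galtung} obtained an $L^2$ theory from a convex gradient flow. Also for $\kappa=0$, in the wider setting of unidirectional flows, Adeleke and Leslie \cite{AL} used the method of \cite{BP} to prove an $L^1$ estimate involving only the uniform norm of $\A-\tA$. That estimate requires $\phi$ to be bounded and grows exponentially in time.

Our first objective is to strengthen the well-posedness theorem. Theorem~\ref{thm:main} covers every flux that is continuous in $M$ and integrable in $t$, and every $\rho^0$ with a finite first moment. It extends \eqref{eq:old} to all Wasserstein distances $W_p$, $1\le p\le\infty$. Its central part is a comparison principle for radially nonincreasing $\phi$, which implies
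\begin{equation}\label{eq:new}
\dist\big(\rho(t),\trho(t)\big)\le\dist(\rho^0,\trho^0)+\int_0^t\|\A(\cdot,\tau)-\tA(\cdot,\tau)\|_{L^\infty}\,\dd\tau.
\end{equation}
Here $\dist(\rho,\trho)=\sup_x|\int_{-\infty}^x(M-\tM)\,\dd y|$ is a metric that induces the $W_1$ topology. The estimate \eqref{eq:new} uses one derivative of the flux fewer than \eqref{eq:old}, allows singular protocols, and has no growth factor. For $\phi=0$ it is the familiar comparison principle for Hamilton-Jacobi equations \cite{CL}. The new observation is that the alignment term respects this structure (Lemma~\ref{lem:touch}), and that it does so exactly when $\phi$ is radially nonincreasing (Remark~\ref{rem:sharp}).

Our second objective is to describe the entropic solution $(\rho_*,u_*)$ in terms of \eqref{eq:EPA} alone. Without forces, a weak solution is singled out by a one-sided Lipschitz bound together with a condition on the initial energy; see Huang and Wang \cite{HW} and the recent work of Hynd and Kim \cite{HK}. We obtain a criterion that needs neither. For radially nonincreasing $\phi$, the two regimes behave as follows.

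In the attractive regime, Theorem~\ref{thm:attractive} shows that any weak solution $(\rho,u)$ with the same data satisfies
\begin{equation}\label{eq:minimal}
\int_\R f\,\dd\rho_*(t)\le\int_\R f\,\dd\rho(t)\qquad\text{for all convex $f$ and all $t$.}
\end{equation}
Thus the entropic solution is the unique weak solution of minimal variance. The competitors may even carry a nonnegative pressure or Reynolds stress. Selection by an ordering of solutions has been proposed before: Westdickenberg \cite{West} orders solutions of the isentropic Euler equations by their acceleration and finds minimal elements. We are not aware of an earlier statement of \eqref{eq:minimal}, even for $\phi=\kappa=0$.

The result holds for all weak solutions if $\phi(r)=O(r^{-1/2})$ near zero. In that case it also shows that the entropy inequalities for \eqref{eq:BL} with the flux \eqref{eq:EPAflux} are redundant (Corollary~\ref{cor:redundant}). For more singular protocols, we require the alignment force of the competitor to converge absolutely, and we do not know whether this requirement can be dropped. The entropic solution itself meets it for a class of protocols that includes $|x|^{-s}$ for every $s\in(0,1)$.

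In the repulsive regime, \eqref{eq:minimal} remains true for competitors without atoms, and it is reversed for the sticky particle solution.
\medskip

Section~\ref{sec:law} introduces the entropy conditions and their integrated form. Section~\ref{sec:unique} states the well-posedness theorem and proves the comparison principle. Section~\ref{sec:particles} constructs particle solutions, and Section~\ref{sec:existence} uses them to complete the proof of the theorem. In Section~\ref{sec:EPA} we pass between \eqref{eq:BL} and \eqref{eq:EPA} in both directions. Sections~\ref{sec:attractive} and~\ref{sec:repulsive} treat the attractive and repulsive regimes.

\section{The scalar balance law}\label{sec:law}

This section rewrites \eqref{eq:BL} as a conservation law whose flux depends on the solution, and then integrates it in space.

\subsection{Key quantities}
Let $I=[-\frac12,\frac12]$, let $\|\cdot\|_p$ be the norm of $L^p(I)$, and let $\cP_p$ be the set of probability measures on $\R$ with finite $p$-th moment. To $\rho\in\cP_1$ we attach the functions
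\begin{align*}
M(x)&\triangleq\rho((-\infty,x])-\tfrac12, & X(m)&\triangleq\inf\{x:M(x)\ge m\},\\
w(x)&\triangleq\int_\R(x-y)_+\,\dd\rho(y), & U(m)&\triangleq\int_{-1/2}^mX(m')\,\dd m'.
\end{align*}
Tildes and indices on $\rho$ carry over to these functions. Recall that $w'=M+\frac12$, that $\rho=X_\#\dd m$, and that
\[
W_p(\rho,\trho)=\|X-\tX\|_p,\qquad W_1(\rho,\trho)=\|M-\tM\|_{L^1(\R)}.
\]
Since $X(m)\le x$ exactly when $m\le M(x)$, every absolutely continuous $B:I\to\R$ satisfies
\begin{equation}\label{eq:push}
\pa_x\big(B(M)\big)=X_\#(B'\,\dd m).
\end{equation}

The functions $U$ and $w$ are convex. From $w(x)=\int_I(x-X)_+\,\dd m$ we get
\begin{equation}\label{eq:dual}
U(m)+w(x)\ge(m+\tfrac12)x,\quad\text{with equality if and only if }M(x-)\le m\le M(x).
\end{equation}
So $U$ and $w$ are Legendre transforms of one another, up to the shift in $m$. In particular,
\[
\max_I(U-\tU)=\sup_\R(\tw-w),\qquad\dist(\rho,\trho)=\|w-\tw\|_{L^\infty(\R)}=\|U-\tU\|_\infty.
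\]
We write $\trho\preceq\rho$ for the \emph{convex order}, meaning that $\int f\,\dd\trho\le\int f\,\dd\rho$ for all convex $f$. Representing $f$ as an affine function plus a mixture of hinge functions gives the classical criterion
\begin{equation}\label{eq:order}
\trho\preceq\rho\quad\Longleftrightarrow\quad U\le\tU\text{ on }I\ \text{ and }\ U(\tfrac12)=\tU(\tfrac12).
\end{equation}

The alignment force will enter through
\begin{equation}\label{def:H}
\cH[X](m)\triangleq\int_{-1/2}^m\int_m^{1/2}\Phi\big(X(m'')-X(m')\big)\,\dd m''\,\dd m'=-\int_{-1/2}^m(\Phi*\rho)(X(m'))\,\dd m'.
\end{equation}
The two expressions agree because $\Phi$ is odd. Note that $\cH[X](\pm\frac12)=0$ and $0\le\cH[X]\le C(1+\|X\|_1)$.

\begin{lemma}\label{lem:complete}
Let $\rho_n\in\cP_1$ and suppose that $U_n\to U$ uniformly on $I$. Then $U$ is attached to some $\rho\in\cP_1$, $W_1(\rho_n,\rho)\to0$, and $\cH[X_n]\to\cH[X]$ uniformly.
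\end{lemma}
\begin{proof}
The limit $U$ is convex and continuous, so $X=U'$ is nondecreasing and integrable. By convexity, $X_n\to X$ a.e. Moreover, $\|X_n\|_1=U_n(\frac12)-2\min U_n$ converges to $\|X\|_1$. Hence $X_n\to X$ in $L^1$. The last assertion follows from Vitali's theorem and \eqref{eq:phi}.
\end{proof}

Since $\dist\le W_1$, the metric $\dist$ is complete on $\cP_1$ and induces the $W_1$ topology.

\subsection{Entropy conditions}
Fix $T>0$. By a \emph{flux} we mean a function
\[
\A\in L^1(0,T;C(I)),\qquad\A(-\tfrac12,t)=0.
\]
The normalization does not affect \eqref{eq:BL}. With it, the flux associated to \eqref{eq:EPA} in \cite{LT26} is
\begin{equation}\label{eq:EPAflux}
\A(m,t)=A(m)+\kappa t(m^2-\tfrac14),\qquad A(m)=\int_{-1/2}^m\Psi^0\,\dd m',\qquad\Psi^0=(u^0+\Phi*\rho^0)\circ X^0.
\end{equation}

\begin{definition}\label{def:entropy}
A curve $\rho\in C([0,T];\cP_1)$ is a \emph{weak solution} of \eqref{eq:BL} if its distribution function $M$ satisfies \eqref{eq:BL} in distributions on $\R\times(0,T)$. It is an \emph{entropy solution} if, for every $\alpha\in I$,
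\begin{equation}\label{eq:Kruzkov}
\pa_t|M-\alpha|+\pa_x\Big(\sgn(M-\alpha)\big(\A(M,t)-\A(\alpha,t)\big)\Big)\le(\Phi*\rho)\,\pa_x|M-\alpha|
\end{equation}
in distributions.
\end{definition}

Under the hypotheses of \cite{LT26} this is the notion used there, with solutions identified with their time-continuous representatives.

Given $\rho\in C([0,T];\cP_1)$, define the \emph{total flux}
\[
\F(m,t)\triangleq\A(m,t)+\cH[X(t)](m).
\]
It is again a flux. By \eqref{eq:push} and \eqref{def:H}, we have $(\Phi*\rho)\,\pa_x(M\wedge\alpha)=-\pa_x\big(\cH[X](M\wedge\alpha)\big)$. Also, $|M-\alpha|=M+\alpha-2(M\wedge\alpha)$, and the choices $\alpha=\pm\frac12$ in \eqref{eq:Kruzkov} give \eqref{eq:BL}. Therefore $\rho$ is an entropy solution if and only if
\begin{align}
\pa_tM+\pa_x\big(\F(M,t)\big)&=0,\label{eq:cons}\\
\pa_t(M\wedge\alpha)+\pa_x\big(\F(M\wedge\alpha,t)\big)&\ge0\qquad\text{for all }\alpha\in I,\label{eq:consent}
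\end{align}
and it is a weak solution if and only if \eqref{eq:cons} holds. In other words, a solution with protocol $\phi$ and flux $\A$ is also a solution with protocol $0$ and flux $\F$.

\subsection{The integrated equation}
We will use \eqref{eq:cons} through $w$, and \eqref{eq:consent} through $U$.

\begin{lemma}\label{lem:integrated}
Let $0\le s<t\le T$. Every weak solution of \eqref{eq:BL} satisfies
\begin{equation}\label{eq:w}
w(x,t)-w(x,s)=-\int_s^t\F(M(x,\tau),\tau)\,\dd\tau\qquad\text{for a.e. }x,
\end{equation}
and consequently
\begin{equation}\label{eq:time}
\|U(t)-U(s)\|_\infty\le\int_s^t\|\F(\tau)\|_\infty\,\dd\tau,\qquad U(\tfrac12,t)-U(\tfrac12,s)=\int_s^t\A(\tfrac12,\tau)\,\dd\tau.
\end{equation}
Every entropy solution satisfies in addition
\begin{equation}\label{eq:sub}
U(m,t)-U(m,s)\le\int_s^t\F(m,\tau)\,\dd\tau\qquad\text{for all }m\in I.
\end{equation}
\end{lemma}
\begin{proof}
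By \eqref{eq:cons} and continuity in time, the two sides of \eqref{eq:w} differ by a constant. Both tend to zero as $x\to-\infty$, which proves \eqref{eq:w}. Taking the supremum over $x$ gives the first part of \eqref{eq:time}. The second follows because $x-w(x)\to U(\frac12)$ as $x\to+\infty$.

Next, test \eqref{eq:consent} with $\chi(x/L)\mathbf 1_{[s,t]}(\tau)$, where $\chi\ge0$ is a smooth cutoff equal to $1$ near the origin. Letting $L\to\infty$, we obtain
\[
\int_\R\big(M(x,t)\wedge\alpha-M(x,s)\wedge\alpha\big)\,\dd x\ge-\int_s^t\F(\alpha,\tau)\,\dd\tau.
\]
Since $M\wedge\alpha=-\frac12+\int_{-1/2}^\alpha\mathbf 1_{\{X(m)\le x\}}\,\dd m$, the left side equals $U(\alpha,s)-U(\alpha,t)$.
\end{proof}

\begin{definition}
A curve $\rho\in C([0,T];\cP_1)$ is a \emph{subsolution} with flux $\A$ if \eqref{eq:sub} holds for all $0\le s<t\le T$.
\end{definition}

A subsolution need not solve \eqref{eq:BL}. This freedom is what will let us treat arbitrary weak solutions of \eqref{eq:EPA}.

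\section{Uniqueness and stability}\label{sec:unique}

We can now state the well-posedness theorem.

\begin{theorem}\label{thm:main}
Let $\phi$ satisfy \eqref{eq:phi}.
\begin{enumerate}[label=\emph{(\alph*)}]
\item For every $\rho^0\in\cP_1$ and every flux $\A\in L^1(0,T;C(I))$, the balance law \eqref{eq:BL} has a unique entropy solution with $\rho(0)=\rho^0$.
\item Let $\rho$ and $\trho$ be entropy solutions with fluxes $\A$ and $\tA$, and let $1\le p\le\infty$. If $\pa_m(\A-\tA)\in L^1(0,T;L^p(I))$, then for all $t\in[0,T]$,
\begin{equation}\label{eq:Wp}
W_p\big(\rho(t),\trho(t)\big)\le W_p(\rho^0,\trho^0)+\int_0^t\|\pa_m(\A-\tA)(\tau)\|_p\,\dd\tau.
\end{equation}
\item Suppose that $\phi$ is radially nonincreasing. Then any two entropy solutions satisfy
\begin{equation}\label{eq:comparison}
\max_I\,(U-\tU)(t)\le\max_I\,(U^0-\tU^0)+\int_0^t\max_I\,(\A-\tA)(\tau)\,\dd\tau.
\end{equation}
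In particular, \eqref{eq:new} holds. If $\trho^0\preceq\rho^0$, and $\A\le\tA$ with equality at $m=\frac12$, then $\trho(t)\preceq\rho(t)$ for all $t$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:contains}
Parts (a) and (b) contain \cite[Theorem 3.1]{LT26}. The case $p=1$ gives \eqref{eq:old}. The case $p=\infty$, with $\trho\equiv\delta_0$ and $\tA=0$, gives
\[
\|X(t)\|_\infty\le\|X^0\|_\infty+\int_0^t|\A(\cdot,\tau)|_{\Lip}\,\dd\tau.
\]
This bound on the support does not involve $\phi$. In the setting of \cite{LT26} one may therefore cut off $\phi$ at large distances, and the growth condition in \eqref{eq:phi} is no restriction. Finally, $M\in BV(\R\times[0,T])$ in that setting, by \eqref{eq:cons} and \eqref{eq:push}.
\end{remark}

In the rest of this section we prove (c). Parts (a) and (b) are proved in Section~\ref{sec:existence}. The first step is a maximum principle for the nonlocal term.

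\begin{lemma}\label{lem:touch}
Let $\phi$ be radially nonincreasing and $\rho,\trho\in\cP_1$. If $U-\tU$ attains its maximum over $I$ at $m_0$, then $\cH[X](m_0)\le\cH[\tX](m_0)$.
\end{lemma}
\begin{proof}
Replacing $\phi$ by $\phi\wedge n$ and using monotone convergence, we may assume that $\phi$ is bounded, with $\phi(0)=\phi(0+)$. Let $Z=X-\tX$. The maximality of $m_0$ says that
\begin{equation}\label{eq:partial}
\int_{m_0}^mZ\,\dd m''\le0\quad\text{for }m\ge m_0,\qquad\int_m^{m_0}Z\,\dd m'\ge0\quad\text{for }m\le m_0.
\end{equation}
For $m'<m_0<m''$, set $K(m',m'')=\phi(\tX(m'')-\tX(m'))$. Since $\Phi$ is concave on $[0,\infty)$,
\begin{equation}\label{eq:tangent}
\Phi\big(X(m'')-X(m')\big)-\Phi\big(\tX(m'')-\tX(m')\big)\le K(m',m'')\big(Z(m'')-Z(m')\big).
\end{equation}
For fixed $m'$, the function $K$ is nonnegative and nonincreasing in $m''$. Its superlevel sets are thus intervals with left endpoint $m_0$. The layer cake formula and \eqref{eq:partial} give
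\[
\int_{m_0}^{1/2}K(m',m'')Z(m'')\,\dd m''\le0.
\]
Likewise, $K$ is nondecreasing in $m'$, so $\int_{-1/2}^{m_0}K(m',m'')Z(m')\,\dd m'\ge0$ for fixed $m''$. Integrating \eqref{eq:tangent} in both variables finishes the proof.
\end{proof}

\begin{proposition}[Comparison principle]\label{prop:comparison}
Let $\phi$ be radially nonincreasing. If $\rho$ is a subsolution with flux $\A$, and $\trho$ is a weak solution of \eqref{eq:BL} with flux $\tA$, then \eqref{eq:comparison} holds.
\end{proposition}
\begin{proof}
Fix $\eps>0$ and set
\[
V(m,t)=U(m,t)+\eps(m^2-\tfrac14),\qquad D(t)=\max_I\,(V-\tU)(t).
\]
Let $\F$ and $\tF$ be the two total fluxes. By \eqref{eq:sub} and \eqref{eq:time}, the function $D(t)-\int_0^t(\|\F\|_\infty+\|\tF\|_\infty)\,\dd\tau$ is nonincreasing. Hence $D$ is differentiable a.e., and $D(t)\le D(0)+\int_0^tD'\,\dd\tau$.

Let $t\in(0,T)$ be a point of differentiability of $D$ that is also a Lebesgue point of the $C(I)$-valued maps $\F$ and $\tF$. Let $m_0$ maximize $(V-\tU)(\cdot,t)$. We claim that
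\begin{equation}\label{eq:Dprime}
D'(t)\le\F(m_0,t)-\tF(m_0,t).
\end{equation}
If $m_0=\pm\frac12$, then \eqref{eq:sub} and \eqref{eq:time} give $D(t)-D(s)\le\int_s^t(\F-\tF)(m_0,\tau)\,\dd\tau$ for $s<t$, and the claim follows.

Suppose that $m_0$ is an interior point, and let $x_0$ be a subgradient of $V(\cdot,t)$ at $m_0$. As $V$ is strictly convex in $m$,
\[
\tU(m,t)-\tU(m_0,t)\ge V(m,t)-V(m_0,t)>x_0(m-m_0)\qquad\text{for }m\ne m_0.
\]
So $m_0$ is the only minimizer of $\tU(m,t)-(m+\frac12)x_0$. By \eqref{eq:dual}, this means that $\tM(x_0-,t)=\tM(x_0,t)=m_0$. Since $\tM$ is monotone in $x$ and $\trho$ is narrowly continuous in time, $\tM$ is jointly continuous at $(x_0,t)$.

For $s<t$, let $m_s=\tM(x_0,s)$. Using the equality case of \eqref{eq:dual} and the choice of $x_0$, we find
\begin{align*}
D(s)&\ge V(m_s,s)-(m_s+\tfrac12)x_0+\tw(x_0,s),\\
D(t)&=V(m_0,t)-(m_0+\tfrac12)x_0+\tw(x_0,t)\le V(m_s,t)-(m_s+\tfrac12)x_0+\tw(x_0,t).
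\end{align*}
We subtract and apply \eqref{eq:sub}:
\[
D(t)-D(s)\le\int_s^t\F(m_s,\tau)\,\dd\tau+\tw(x_0,t)-\tw(x_0,s).
\]
As $s\uparrow t$ we have $m_s\to m_0$, so the integral is $(t-s)\F(m_0,t)+o(t-s)$. For the remaining terms, we use \eqref{eq:w} at points tending to $x_0$ and obtain
\begin{align*}
\big|\tw(x_0,t)-\tw(x_0,s)+(t-s)\tF(m_0,t)\big|&\le\int_s^t\|\tF(\tau)-\tF(t)\|_\infty\,\dd\tau\\
&\quad+(t-s)\sup_{\substack{|x-x_0|\le t-s\\ s\le\tau\le t}}\big|\tF(\tM(x,\tau),t)-\tF(m_0,t)\big|.
\end{align*}
The right side is $o(t-s)$, which proves \eqref{eq:Dprime}.

Finally, $V$ is the primitive of the nondecreasing function $X+2\eps m$. The monotonicity of $\Phi$ and Lemma~\ref{lem:touch} give
\[
\cH[X(t)](m_0)\le\cH[X(t)+2\eps m](m_0)\le\cH[\tX(t)](m_0).
\]
Hence $D'(t)\le\max_I(\A-\tA)(t)$. We integrate in time and let $\eps\to0$.
\end{proof}

Together with Lemma~\ref{lem:integrated} and \eqref{eq:order}, this proves Theorem~\ref{thm:main}(c). It also proves uniqueness for radially nonincreasing protocols, and in particular for $\phi=0$.

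\section{The constrained particle dynamics}\label{sec:particles}

To construct solutions, we use particles that cannot cross but may separate after a collision. This differential inclusion was introduced for pressureless gases in \cite{NS,BGSW}; see also \cite{CG} and, with alignment, \cite{Galtung}.

\subsection{The discretized balance law}
Let $\theta_i=-\frac12+\frac iN$ for $0\le i\le N$. Throughout this section, $\A$ is a bounded flux that is affine in $m$ on each cell $[\theta_{i-1},\theta_i]$, with slope $a_i(t)$. We look for positions $x_1(t)\le\dots\le x_N(t)$ such that, for a.e. $t$,
\begin{equation}\label{eq:particles}
\begin{gathered}
\dot x_i=a_i(t)-\frac1N\sum_{j=1}^N\Phi(x_i-x_j)-N(\lambda_i-\lambda_{i-1}),\qquad1\le i\le N,\\
\lambda_0=\lambda_N=0,\qquad\lambda_i\ge0\ \text{ and }\ \lambda_i(x_{i+1}-x_i)=0\quad\text{for }1\le i<N.
\end{gathered}
\end{equation}
This is the inclusion $\dot x+\pa E(x)\ni a(t)$, where $E(x)=\frac1{2N}\sum_{i,j}\int_0^{x_i-x_j}\Phi(r)\,\dd r$ on the cone of ordered vectors and $E=+\infty$ outside it. For a convex lower semicontinuous $E$, a forcing in $L^2(0,T)$, and an initial point where $E$ is finite, such an inclusion has a unique solution in $H^1(0,T)$ \cite[Theorems 3.4 and 3.6]{Brezis}. So \eqref{eq:particles} is solvable for any ordered initial positions.

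\begin{proposition}\label{prop:discrete}
The curve $\rho(t)=\frac1N\sum_i\delta_{x_i(t)}$ is an entropy solution of \eqref{eq:BL}.
\end{proposition}
\begin{proof}
Let $\Lambda(\cdot,t)\ge0$ be the piecewise affine function with $\Lambda(\theta_i,t)=\lambda_i(t)$. Then \eqref{eq:particles} reads $\pa_tX=\pa_m(\F-\Lambda)$. The function $M$ takes the value $\theta_i$ only if $i\in\{0,N\}$ or $x_i<x_{i+1}$. Hence $\Lambda(M,t)=0$, and $\Lambda(M\wedge\alpha,t)=\Lambda(\alpha,t)\mathbf 1_{\{M>\alpha\}}$. By \eqref{eq:push},
\[
\pa_t(M\wedge\alpha)=-X_\#\big(\mathbf 1_{\{m\le\alpha\}}\pa_tX\,\dd m\big)=-\pa_x\big(\F(M\wedge\alpha,t)\big)+\Lambda(\alpha,t)\,\pa_x\mathbf 1_{\{M>\alpha\}}.
\]
The last term is nonnegative, and it vanishes for $\alpha=\frac12$. This gives \eqref{eq:consent} and \eqref{eq:cons}.
\end{proof}

\begin{remark}[Sharpness of the assumption on $\phi$]\label{rem:sharp}
Take $N=4$, zero flux, and the initial positions $(0,0,r-h,r+h)$ for $\rho$ and $(0,0,r,r)$ for $\trho$, where $0<h<r$. Then $U^0\le\tU^0$, with equality at $m=0$. For short times $\lambda_2=0$ in both systems, so
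\[
\pa_t(U-\tU)(0,0)=\tfrac18\big(\Phi(r-h)+\Phi(r+h)-2\Phi(r)\big).
\]
If \eqref{eq:comparison} holds for all data, then $\Phi$ must be concave on $(0,\infty)$. Thus Theorem~\ref{thm:main}(c) fails for every protocol that is not a.e. equal to a radially nonincreasing one.
\end{remark}

\subsection{A discrete stability estimate}
We need the following only in the absence of alignment.

\begin{lemma}\label{lem:discstab}
Let $\phi=0$, and let $x$ and $\widetilde x$ solve \eqref{eq:particles} with fluxes $\A$ and $\tA$. Let $Z=X-\tX$, and let $J\in C^1(\R)$ be convex with bounded derivative. Then
\begin{equation}\label{eq:J}
\int_IJ(Z(t))\,\dd m\le\int_IJ(Z(0))\,\dd m+\int_0^t\!\!\int_IJ'(Z)\,\pa_m(\A-\tA)\,\dd m\,\dd\tau.
\end{equation}
\end{lemma}
\begin{proof}
With $z_i=x_i-\widetilde x_i$, summation by parts gives
\[
\frac{\dd}{\dd t}\frac1N\sum_{i=1}^NJ(z_i)=\frac1N\sum_{i=1}^NJ'(z_i)(a_i-\widetilde a_i)+\sum_{i=1}^{N-1}(\lambda_i-\widetilde\lambda_i)\big(J'(z_{i+1})-J'(z_i)\big).
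\]
If $\lambda_i>0$, then $x_{i+1}=x_i$ and so $z_{i+1}\le z_i$. Similarly, $\widetilde\lambda_i>0$ implies $z_{i+1}\ge z_i$. The last sum is therefore nonpositive.
\end{proof}

\section{General data: existence and approximability}\label{sec:existence}

We now complete the proof of Theorem~\ref{thm:main}. Let $\Pi_N$ denote piecewise affine interpolation at the points $\theta_i$. Choose sets $S_N\subset(0,T)$ that increase to a set of full measure, such that $\|\A(t)\|_\infty$ is bounded on each of them. Let $\rho_N$ be the particle solution of Section~\ref{sec:particles} with
\[
U_N^0=\Pi_NU^0,\qquad\A_N(\cdot,t)=\mathbf 1_{S_N}(t)\,\Pi_N\A(\cdot,t).
\]
Then $U_N^0\to U^0$ uniformly, $\|\A_N(t)\|_\infty\le\|\A(t)\|_\infty$, and $\A_N\to\A$ in $L^1(0,T;C(I))$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
\emph{Step 1: existence for radially nonincreasing $\phi$.} By Proposition~\ref{prop:discrete} and \eqref{eq:new}, the sequence $U_N$ converges uniformly on $I\times[0,T]$. By Lemma~\ref{lem:complete}, its limit defines a curve $\rho\in C([0,T];\cP_1)$ with $\rho(0)=\rho^0$. The same lemma shows that $\|M_N(t)-M(t)\|_{L^1(\R)}\to0$ for each $t$, and that the total fluxes converge in $L^1(0,T;C(I))$. By dominated convergence, $\F_N(M_N\wedge\alpha,t)\to\F(M\wedge\alpha,t)$ in $L^1_{\mathrm{loc}}$. So \eqref{eq:cons} and \eqref{eq:consent} pass to the limit.

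\emph{Step 2: existence for general $\phi$.} Let $\rho_N^\circ$ be the particle solution with the same data and flux as $\rho_N$, but with protocol $0$. By Step 1, $U_N^\circ$ converges uniformly. The curve $\rho_N$ solves the law with protocol $0$ and flux $\F_N\ge\A_N$, and these two fluxes agree at $m=\frac12$. Proposition~\ref{prop:comparison}, \eqref{eq:time} and convexity yield
\[
U_N^\circ(m,t)\le U_N(m,t)\le(m+\tfrac12)\,U_N^\circ(\tfrac12,t).
\]
The outer functions form equicontinuous families and coincide at $m=\pm\frac12$. Hence the convex functions $U_N(\cdot,t)$ are bounded and equicontinuous on $I$, uniformly in $N$ and $t$. In particular, $\|X_N(t)\|_1$ is bounded, so $\|\F_N(t)\|_\infty\le\|\A(t)\|_\infty+C$. Now \eqref{eq:time} gives equicontinuity in time. A subsequence of $U_N$ converges uniformly, and we conclude as in Step 1.

\emph{Step 3: stability and uniqueness.} Let $\rho$ and $\trho$ be any entropy solutions as in (b), and let $Z=X-\tX$. They are entropy solutions with protocol $0$ and fluxes $\F$ and $\tF$. By uniqueness for that protocol and Step 1, they are the limits of the corresponding particle solutions. We use the same sets $S_N$ for both.

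The function $\pa_m(\F-\tF)$ belongs to $L^1(I\times(0,T))$. Its discrete counterparts are its cell averages multiplied by $\mathbf 1_{S_N}$, and they converge to it in $L^1$. Since $J'$ is bounded and continuous, we may pass to the limit in Lemma~\ref{lem:discstab}. This gives \eqref{eq:J} with $\F-\tF$ in place of $\A-\tA$. Using a hat for evaluation at a second variable $\widehat m$, we have
\[
\int_IJ'(Z)\,\pa_m\big(\cH[X]-\cH[\tX]\big)\,\dd m=-\frac12\iint_{I^2}\big(J'(Z)-J'(\widehat Z)\big)\Big(\Phi(X-\widehat X)-\Phi\big(\tX-\widehat{\tX}\big)\Big)\,\dd m\,\dd\widehat m.
\]
Both factors on the right have the sign of $Z-\widehat Z$, so this quantity is nonpositive. (For quadratic $J$, this is the monotonicity used in \cite{Galtung}.) Thus \eqref{eq:J} holds for $\rho$ and $\trho$ as written.

For $p=1$, take $J(z)=\sqrt{z^2+\eps^2}$ and let $\eps\to0$. For $1<p<\infty$, take $J(0)=0$ and $J'(z)=p\sgn(z)(|z|\wedge n)^{p-1}$, so that $|J'|\le pJ^{1-1/p}$. By H\"older's inequality, $y(t)=\int_IJ(Z(t))\,\dd m$ satisfies
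\[
y(t)\le y(0)+p\int_0^t\|\pa_m(\A-\tA)\|_p\,y^{1-1/p}\,\dd\tau.
\]
It follows that $y(t)^{1/p}\le y(0)^{1/p}+\int_0^t\|\pa_m(\A-\tA)\|_p\,\dd\tau$, and $n\to\infty$ gives \eqref{eq:Wp}. The case $p=\infty$ follows by letting $p\to\infty$. Uniqueness is the case of equal data and fluxes.
\end{proof}

The comparison principle also gives a rate of convergence, for either sign of $\kappa$ and with no smoothness of the data.

\begin{corollary}\label{cor:rate}
Let $\phi$ be radially nonincreasing, let $\rho^0$ have compact support, and let $u^0$ be bounded. Take the flux \eqref{eq:EPAflux} and $S_N=(0,T)$. Then
\[
\dist\big(\rho_N(t),\rho(t)\big)\le\frac{\osc X^0+t\osc\Psi^0}{4N}+\frac{|\kappa|t^2}{8N^2},\qquad\sup_{t\le T}W_2\big(\rho_N(t),\rho(t)\big)=O(N^{-1/2}).
\]
\end{corollary}
\begin{proof}
The first bound follows from \eqref{eq:new}, since $\|B-\Pi_NB\|_\infty\le\frac1{4N}\osc B'$ and $\|m^2-\Pi_Nm^2\|_\infty=\frac1{4N^2}$. The function $U_N-U$ vanishes at both ends of $I$, so integration by parts gives
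\[
\|X_N-X\|_2^2\le\|U_N-U\|_\infty(\osc X_N+\osc X).
\]
The oscillations are bounded by Remark~\ref{rem:contains}.
\end{proof}

\section{Weak solutions of the EPA system}\label{sec:EPA}

For the rest of the paper, $\phi$ is radially nonincreasing, $\rho^0\in\cP_2$, $u^0\in L^2(\rho^0)$, and $\A$ is the flux \eqref{eq:EPAflux}. Note that $\Psi^0\in L^2(I)$. We first show that weak solutions of \eqref{eq:BL} generate weak solutions of \eqref{eq:EPA}. We then prove an inequality that leads in the other direction.

\subsection{The weak formulation}
We allow an extra term $\pa_xR$ on the left side of the momentum equation, where $R$ is a finite nonnegative measure on $\R\times(0,T)$. It may represent a pressure or a Reynolds stress.

\begin{definition}\label{def:weak}
Let $\rho:[0,T]\to\cP_2$ be narrowly continuous with $\rho(0)=\rho^0$, and let $u$ be a Borel function with $\int_0^T\!\int u^2\,\dd\rho\,\dd t<\infty$. We call $(\rho,u)$ a \emph{flow} if $\pa_t\rho+\pa_x(\rho u)=0$ in distributions. A flow is a \emph{weak solution of \eqref{eq:EPA} with stress $R$} if, for all $\zeta\in C_c^\infty(\R\times[0,T))$,
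\begin{equation}\label{eq:mom}
\int_0^T\!\!\int\Big[u(\pa_t\zeta+u\pa_x\zeta)+\kappa(\sgn*\rho)\zeta\Big]\dd\rho\,\dd t+\int\pa_x\zeta\,\dd R+\int\zeta(\cdot,0)u^0\,\dd\rho^0=\int_0^T\cD[\zeta]\,\dd t,
\end{equation}
where
\[
\cD[\zeta]\triangleq\frac12\iint_{x\ne y}\phi(x-y)\big(\zeta(x)-\zeta(y)\big)\big(u(x)-u(y)\big)\,\dd\rho(x)\,\dd\rho(y).
\]
When $R=0$, we simply speak of a \emph{weak solution of \eqref{eq:EPA}}.
\end{definition}

Since $r\phi(r)\le\Phi(r)$, the function $\phi(x-y)(\zeta(x)-\zeta(y))$ is bounded. So $\cD[\zeta]$ is defined for every flow. No energy inequality is imposed. The next fact is standard in the Lagrangian approach \cite{NS,BGSW}, and we include its short proof.

\begin{lemma}\label{lem:lagr}
Every flow satisfies $X\in H^1(0,T;L^2(I))$ and $\pa_tX=u(X,t)$ a.e.
\end{lemma}
\begin{proof}
A narrowly continuous solution of the continuity equation in $\cP_2$ satisfies $W_2(\rho(s),\rho(t))\le\int_s^t\|u\|_{L^2(\rho(\tau))}\,\dd\tau$ \cite[Theorem 8.3.1]{AGS}. This gives the first assertion. Let $t$ be a time of differentiability. On an interval where $X(t)$ is constant, $X(t+h)-X(t)$ is nondecreasing for both signs of $h$. So $\pa_tX$ is constant there, and hence $\pa_tX=\bar u\circ X$ for some function $\bar u$. Then $\pa_tM=-X_\#(\pa_tX\,\dd m)=-\rho\bar u$. The continuity equation gives $\pa_tM=-\rho u$, so $\bar u=u$ a.e. with respect to $\rho(t)\,\dd t$.
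\end{proof}

Let $\phi_n=\phi\wedge n$, with odd primitive $\Phi_n$. For a.e. $(m',m'')$, the gap $\ell(t)=X(m'',t)-X(m',t)$ is absolutely continuous, and
\begin{equation}\label{eq:chain}
\frac{\dd}{\dd t}\Phi_n(\ell)=\phi_n(\ell)\,\dot\ell\,\mathbf 1_{\{\ell\ne0\}}\qquad\text{for a.e. }t.
\end{equation}
Indeed, $\Phi_n$ is Lipschitz with derivative $\phi_n$ outside a countable set, and $\dot\ell=0$ a.e. on the preimage of any countable set.

The next lemma is the weak form of the change of variables $v=u+\Phi*\rho$ used in \cite{LT23,LT26}.

\begin{lemma}\label{lem:v}
For a flow, \eqref{eq:mom} is equivalent to
\begin{equation}\label{eq:v}
\int_0^T\!\!\int\Big[v(\pa_t\zeta+u\pa_x\zeta)+f\zeta\Big]\dd\rho\,\dd t+\int\pa_x\zeta\,\dd R+\int\zeta(\cdot,0)v^0\,\dd\rho^0=0,
\end{equation}
with $v=u+\Phi*\rho$, $v^0=u^0+\Phi*\rho^0$ and $f=\kappa\sgn*\rho$.
\end{lemma}
\begin{proof}
We differentiate the identity
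\[
\int\zeta\,(\Phi_n*\rho)\,\dd\rho=\frac12\iint_{I^2}\Phi_n(\ell)\big(\zeta(X(m''),t)-\zeta(X(m'),t)\big)\,\dd m'\,\dd m''
\]
in time, using Lemma~\ref{lem:lagr} and \eqref{eq:chain}. We then integrate over $(0,T)$ and let $n\to\infty$. Dominated convergence gives
\[
\int_0^T\!\!\int(\Phi*\rho)(\pa_t\zeta+u\pa_x\zeta)\,\dd\rho\,\dd t+\int\zeta(\cdot,0)(\Phi*\rho^0)\,\dd\rho^0=-\int_0^T\cD[\zeta]\,\dd t.
\]
This is the difference between \eqref{eq:v} and \eqref{eq:mom}.
\end{proof}

\subsection{Recovery of the EPA system}
Write $a(m,t)=\pa_m\A(m,t)=\Psi^0(m)+2\kappa tm$.

\begin{proposition}\label{prop:recovery}
Let $\rho$ be any weak solution of \eqref{eq:BL} with $\rho(0)=\rho^0$. Define $v$ by $\rho v=X_\#(a\,\dd m)$, and let $u=v-\Phi*\rho$. Then $(\rho,u)$ is a weak solution of \eqref{eq:EPA}. Moreover, with $C$ depending only on $\phi$,
\begin{equation}\label{eq:speed}
\|\pa_tX(t)\|_2\le\|a(t)\|_2+C\big(1+\|X(t)\|_2\big)\qquad\text{for a.e. }t.
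\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:push}, equation \eqref{eq:BL} says that $\pa_tM=-\rho u$. This gives the continuity equation. Jensen's inequality gives $\|v\|_{L^2(\rho(t))}\le\|a(t)\|_2$, and we have $|\Phi*\rho|\le C(1+|x|+\|X\|_1)$.

The bounded functions $q_L(x)=x^2/(1+x^2/L^2)$ satisfy $|q_L'|\le2\sqrt{q_L}$ and $|xq_L'|\le2q_L$. Hence $\frac{\dd}{\dd t}\int q_L\,\dd\rho\le C'(1+\int q_L\,\dd\rho)$, with $C'$ independent of $L$. So the second moments of $\rho(t)$ are bounded and $(\rho,u)$ is a flow. Lemma~\ref{lem:lagr} now yields \eqref{eq:speed}, and also
\[
\frac{\dd}{\dd t}\int_Ia\,\zeta(X,t)\,\dd m=\int v(\pa_t\zeta+u\pa_x\zeta)\,\dd\rho+\kappa\int_I2m\,\zeta(X,t)\,\dd m.
\]
Since $X_\#(2m\,\dd m)=(M(x-)+M(x))\rho=(\sgn*\rho)\rho$, integration in time gives \eqref{eq:v} with $R=0$.
\end{proof}

Applied to the entropy solution, Proposition~\ref{prop:recovery} defines the \emph{entropic solution} $(\rho_*,u_*)$ for all data in $\cP_2\times L^2(\rho^0)$.

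\subsection{A one-sided momentum inequality}
The next lemma expresses the idea that collisions and pressure can only push the mass lying to the left of a given quantile further to the left.

\begin{lemma}\label{lem:momentum}
Let $(\rho,u)$ be a flow. Suppose that \eqref{eq:v} holds with a stress $R\ge0$ and with some functions $v\in L^2(\dd\rho\,\dd t)$, $f\in L^1(\dd\rho\,\dd t)$ and $v^0\in L^1(\rho^0)$. Suppose also that $g=v-u$ satisfies
\[
|g(x,t)-g(y,t)|\le C_0|x-y|^{1/2}\qquad\text{for }|x-y|\le1.
\]
Then for each $m\in I$ and a.e. $t$,
\begin{equation}\label{eq:onesided}
\int_{-1/2}^mv(X(m',t),t)\,\dd m'\le\int_{-1/2}^mv^0(X^0(m'))\,\dd m'+\int_0^t\!\!\int_{-1/2}^mf(X(m',\tau),\tau)\,\dd m'\,\dd\tau.
\end{equation}
\end{lemma}
\begin{proof}
Let $k\ge0$ be a smooth even mollifier supported in $(-1,1)$, and let $k_\eps=\eps^{-1}k(\cdot/\eps)$ with $\eps<\frac12$. We write $M_\eps=k_\eps*M$, $(\rho u)_\eps=k_\eps*(\rho u)$, and so on. Take a smooth nonincreasing function $\chi$ on $I$ and define
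\[
\zeta^\eps=k_\eps*\big(\chi(M_\eps)\big).
\]
Since $\pa_tM=-\rho u$, we have
\[
\pa_x\zeta^\eps=k_\eps*\big(\chi'(M_\eps)\rho_\eps\big)\le0,\qquad\pa_t\zeta^\eps=-k_\eps*\big(\chi'(M_\eps)(\rho u)_\eps\big).
\]
The functions $\zeta^\eps$ and $\pa_x\zeta^\eps$ are bounded and continuous, and $\pa_t\zeta^\eps\in L^2(0,T;C_0(\R))$. After a cutoff in $x$ and a mollification in $t$, we may therefore use $\beta(t)\zeta^\eps$ in \eqref{eq:v}, for any nonnegative $\beta\in C_c^\infty([0,T))$. The term containing $R$ is then nonpositive.

For the transport term, we compute
\[
\int v(\pa_t\zeta^\eps+u\pa_x\zeta^\eps)\,\dd\rho=\int_\R\chi'(M_\eps)\Big[\rho_\eps(\rho uv)_\eps-(\rho u)_\eps(\rho v)_\eps\Big]\dd x.
\]
The bracket equals
\[
\frac12\iint k_\eps(x-y)k_\eps(x-z)\big(u(y)-u(z)\big)\big(v(y)-v(z)\big)\,\dd\rho(y)\,\dd\rho(z).
\]
Only pairs with $0<|y-z|<2\eps$ contribute. For these, completing the square gives
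\[
\big(u(y)-u(z)\big)\big(v(y)-v(z)\big)\ge-\tfrac14\big(g(y)-g(z)\big)^2\ge-\tfrac12C_0^2\eps.
\]
Since $\chi'\le0$ and $\int k_\eps(x-y)k_\eps(x-z)\,\dd x\le\eps^{-1}\max k$, we conclude that
\[
\int v(\pa_t\zeta^\eps+u\pa_x\zeta^\eps)\,\dd\rho\le C\,(\rho\otimes\rho)\big(\{0<|y-z|<2\eps\}\big).
\]
The right side is bounded, and it tends to zero for each $t$.

It remains to find the limit of $\zeta^\eps$. Let $K(y)=\int_{-1}^yk$. For $|y|\le1$, we have $M_\eps(x+\eps y)\to M(x-)+K(y)\rho(\{x\})$. Hence, at every point,
\[
\zeta^\eps(x)=\int k(y)\chi\big(M_\eps(x+\eps y)\big)\,\dd y\longrightarrow\int_0^1\chi\big(M(x-)+\theta\rho(\{x\})\big)\,\dd\theta.
\]
This limit is the average of $\chi$ over $[M(x-),M(x)]$. It follows that $\int h\zeta^\eps\,\dd\rho\to\int_Ih(X)\chi\,\dd m$ for every $h\in L^1(\rho)$. Letting $\eps\to0$ in \eqref{eq:v}, we obtain
\[
-\int_0^T\beta'\int_Iv(X,t)\chi\,\dd m\,\dd t\le\beta(0)\int_Iv^0(X^0)\chi\,\dd m+\int_0^T\beta\int_If(X,t)\chi\,\dd m\,\dd t.
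\]
To get \eqref{eq:onesided}, let $\chi$ tend boundedly to $\mathbf 1_{[-1/2,m]}$, and take $\beta(t)=\int_t^T\gamma\,\dd\tau$ for an arbitrary nonnegative $\gamma\in C_c^\infty(0,T)$.
\end{proof}

We apply the lemma under either of two conditions. The first concerns only the protocol:
\begin{equation}\label{eq:mild}
\phi(r)=O(r^{-1/2})\qquad\text{as }r\to0+.
\end{equation}
The second says that the alignment force converges absolutely, as it is written in \eqref{eq:EPA}:
\begin{equation}\label{eq:abs}
\int_0^T\!\!\iint_{x\ne y}\phi(x-y)\,|u(x,t)-u(y,t)|\,\dd\rho(x)\,\dd\rho(y)\,\dd t<\infty.
\end{equation}

\begin{proposition}\label{prop:sub}
Let $(\rho,u)$ be a weak solution of \eqref{eq:EPA} with stress $R\ge0$, and assume \eqref{eq:mild} or \eqref{eq:abs}. Suppose that $\kappa\le0$, or that $\rho(t)$ has no atoms for a.e. $t$. Then $\rho$ is a subsolution with flux $\A$, and $U(\frac12,t)=U^0(\frac12)+tA(\frac12)$.
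\end{proposition}
\begin{proof}
Define
\[
S(m,t)\triangleq\int_{-1/2}^m(\sgn*\rho)(X)\,\dd m'=-\int_{-1/2}^m\int_m^{1/2}\sgn\big(X(m'')-X(m')\big)\,\dd m''\,\dd m'.
\]
Then $S\ge m^2-\frac14$, with equality if $\rho(t)$ has no atoms. Under either hypothesis, $\kappa S\le\kappa(m^2-\frac14)$ for a.e. $t$. So \eqref{eq:sub} will follow once we show that, for each $m$ and a.e. $t$,
\begin{equation}\label{eq:goal}
\pa_tU(m,t)-\cH[X(t)](m)\le A(m)+\kappa\int_0^tS(m,\tau)\,\dd\tau.
\end{equation}

Assume \eqref{eq:mild}. The function $g=\Phi*\rho$ satisfies $|g(x)-g(y)|\le2\Phi(|x-y|/2)\le C_0|x-y|^{1/2}$ for $|x-y|\le1$. We can thus apply Lemma~\ref{lem:momentum} to the functions in Lemma~\ref{lem:v}. By Lemma~\ref{lem:lagr} and \eqref{def:H}, inequality \eqref{eq:onesided} is exactly \eqref{eq:goal}.

Assume instead \eqref{eq:abs}, and let $f_1(x,t)=\int_{y\ne x}\phi(x-y)(u(y)-u(x))\,\dd\rho(y)$. Then \eqref{eq:mom} has the form \eqref{eq:v} with $v=u$, $v^0=u^0$ and $f=\kappa\sgn*\rho+f_1$. So Lemma~\ref{lem:momentum} applies with $g=0$. By antisymmetry, \eqref{eq:chain} and dominated convergence,
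\[
\int_0^t\!\!\int_{-1/2}^mf_1(X,\tau)\,\dd m'\,\dd\tau=\int_0^t\!\!\int_{-1/2}^m\int_m^{1/2}\phi(\ell)\,\dot\ell\,\mathbf 1_{\{\ell\ne0\}}\,\dd m''\,\dd m'\,\dd\tau=\cH[X(t)](m)-\cH[X^0](m).
\]
Since $A(m)=\int_{-1/2}^mu^0(X^0)\,\dd m'-\cH[X^0](m)$, we again obtain \eqref{eq:goal}.

Finally, test the equation in Lemma~\ref{lem:v} with functions of $t$ alone. Both $\Phi*\rho$ and $\sgn*\rho$ have zero integral against $\rho$. Therefore $\pa_tU(\frac12,t)=\int u\,\dd\rho=A(\frac12)$.
\end{proof}

\section{Attractive regime: minimal spreading}\label{sec:attractive}

For $\kappa\le0$, the results above combine into a selection principle stated directly for \eqref{eq:EPA}.

\begin{theorem}\label{thm:attractive}
Let $\kappa\le0$, let $\phi$ be radially nonincreasing, and let $\rho^0\in\cP_2$ and $u^0\in L^2(\rho^0)$. Let $(\rho,u)$ be any weak solution of \eqref{eq:EPA} with these data and with stress $R\ge0$. Assume \eqref{eq:mild} or \eqref{eq:abs}. Then
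\[
\rho_*(t)\preceq\rho(t)\qquad\text{for all }t\in[0,T].
\]
Moreover,
\[
\int_0^T\!\!\int x^2\,\dd\rho_*(t)\,\dd t\le\int_0^T\!\!\int x^2\,\dd\rho(t)\,\dd t,
\]
with equality only if $\rho=\rho_*$, $\rho u=\rho_*u_*$ and $R=0$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:sub}, $\rho$ is a subsolution. Proposition~\ref{prop:comparison} with $\trho=\rho_*$ gives $U\le U_*$. The two functions agree at $m=\frac12$, by Proposition~\ref{prop:sub} and \eqref{eq:time}. Hence $\rho_*(t)\preceq\rho(t)$ by \eqref{eq:order}.

Since the means agree, $\int x^2\,\dd(\rho-\rho_*)=2\int_\R(w-w_*)\,\dd x$, and the integrand on the right is nonnegative. In the case of equality, $\rho(t)=\rho_*(t)$ for a.e. $t$, and then for all $t$ by continuity. The momenta agree because both equal $-\pa_tM$. Subtracting the two momentum equations gives $\pa_xR=0$. As $R$ is finite, it vanishes.
\end{proof}

The comparison principle can also be used with the entropy solution as the subsolution. This strengthens the uniqueness statement of Theorem~\ref{thm:main}.

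\begin{corollary}\label{cor:redundant}
Let $\kappa\le0$ and assume \eqref{eq:mild}. Then \eqref{eq:BL}, with the flux \eqref{eq:EPAflux} and the initial density $\rho^0$, has exactly one weak solution in the sense of Definition~\ref{def:entropy}.
\end{corollary}
\begin{proof}
Let $\rho$ be a weak solution. Proposition~\ref{prop:recovery} and Theorem~\ref{thm:attractive} give $U\le U_*$. Since $\rho_*$ is a subsolution, Proposition~\ref{prop:comparison} gives $U_*\le U$.
\end{proof}

\begin{remark}
For local conservation laws, the observation that monotonicity can imply uniqueness is due to Bouchut and James \cite{BJ}. Corollary~\ref{cor:redundant} should be contrasted with \cite[Remarks 1 and 3]{LT26}, which suggest that other collision rules produce further weak solutions of the balance law. Such rules do produce weak solutions of \eqref{eq:EPA}. After a rebound, however, the jumps of $M$ no longer travel at the Rankine-Hugoniot speeds of the original flux.
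\end{remark}

When \eqref{eq:mild} fails, Theorem~\ref{thm:attractive} characterizes $\rho_*$ only if the entropic solution itself satisfies \eqref{eq:abs}. We verify this through a one-sided Lipschitz bound. The hypothesis below holds with $b=0$ for $\phi(x)=c|x|^{-s}$, $0<s<1$.

\begin{proposition}\label{prop:oleinik}
Let $\kappa\le0$, and suppose that $r\phi(r)+br$ is nondecreasing on $(0,\infty)$ for some $b\ge0$. Let $\sigma(t)=\int_0^te^{-b\tau}\,\dd\tau$. Then for a.e. $t$ and $\rho_*(t)\otimes\rho_*(t)$-a.e. $(x,y)$ with $x>y$,
\begin{equation}\label{eq:oleinik}
u_*(x,t)-u_*(y,t)\le\frac{x-y}{\sigma(t)}.
\end{equation}
Moreover, $(\rho_*,u_*)$ satisfies \eqref{eq:abs}. It is therefore the least element, in convex order, of the weak solutions that satisfy \eqref{eq:abs}.
\end{proposition}
\begin{proof}
Suppose first that $\rho^0$ consists of finitely many atoms. By \cite[Theorem 4.5]{LT26} for $\kappa<0$ and \cite{LT23} for $\kappa=0$, the entropic solution then follows the sticky particle dynamics. That is, colliding clusters merge with conservation of momentum, and between collisions the clusters $x_1<\dots<x_n$, with masses $\mu_i$ and velocities $u_i=\dot x_i$, obey
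\[
\dot u_i=\sum_{j\ne i}\mu_j\big[\kappa\sgn(x_i-x_j)+\phi_{ij}(u_j-u_i)\big],\qquad\phi_{ij}=\phi(x_i-x_j).
\]
Set $y_i=x_i-\sigma u_i$. Since $\dot\sigma=1-b\sigma$, we have
\begin{gather*}
\dot y_i=-by_i+\sum_{j\ne i}\mu_j\phi_{ij}(y_j-y_i)+s_i,\\
s_i=bx_i+\sum_{j\ne i}\mu_j\big[(x_i-x_j)\phi_{ij}+|\kappa|\sigma\sgn(x_i-x_j)\big].
\end{gather*}
By the hypothesis on $\phi$ and $\sum_j\mu_j=1$, the numbers $s_i$ are nondecreasing in $i$. The differences $\delta_i=y_{i+1}-y_i$ therefore satisfy
\[
\dot\delta_i\ge c_i(t)\delta_i+\sum_{j>i+1}\mu_j(\phi_{i+1,j}-\phi_{ij})(y_j-y_{i+1})+\sum_{j<i}\mu_j(\phi_{ij}-\phi_{i+1,j})(y_i-y_j),
\]
with coefficients that are locally bounded before the next collision. Since $\phi$ is radially nonincreasing, both sums are combinations of the other $\delta_j$ with nonnegative coefficients. Such a cooperative system preserves the inequalities $\delta_i\ge0$, and they hold at $t=0$. A collision replaces consecutive $y_i$ by their weighted average, which also preserves the ordering. Hence $X-\sigma\pa_tX$ is nondecreasing in $m$.

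For general data, replace $X^0$ and $\Psi^0$ by their averages over the cells $[\theta_{i-1},\theta_i]$. If two adjacent averages of $X^0$ coincide, then $X^0$ is constant on the union of these cells, and so is $\Psi^0$. The averages therefore come from atomic data for \eqref{eq:EPA}. By \eqref{eq:Wp} with $p=2$, the corresponding solutions converge to $X_*$ in $C([0,T];L^2(I))$. By \eqref{eq:speed}, their time derivatives converge weakly in $L^2(I\times(0,T))$. Monotonicity in $m$ survives weak limits, and this proves \eqref{eq:oleinik}.

To prove \eqref{eq:abs}, consider the gap $\ell=X_*(m'',t)-X_*(m',t)$ for $m'<m''$, and let $z=(\dot\ell)_+$. By \eqref{eq:oleinik}, $\ell\ge\sigma z$. Where $z>0$, we thus have
\[
\phi(\ell)z\le z\phi(\sigma z)\le(\phi(\sigma)+b)(1+z).
\]
The last inequality follows from the hypothesis when $z\le1$, and from the monotonicity of $\phi$ when $z\ge1$. The right side is integrable in $(m',m'',t)$, by \eqref{eq:speed} and the local integrability of $\phi$. By \eqref{eq:chain},
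\[
\int_0^T\phi_n(\ell)\,|\dot\ell|\,\mathbf 1_{\{\ell\ne0\}}\,\dd t\le\Phi(\ell(0))+2\int_0^T\phi(\ell)\,z\,\mathbf 1_{\{\ell\ne0\}}\,\dd t.
\]
We integrate over $m'<m''$ and let $n\to\infty$.
\end{proof}

\section{Repulsive regime}\label{sec:repulsive}

When $\kappa>0$, an atom exerts no force on itself, so a weak solution can spread less by keeping its atoms intact. The entropic solution separates the sticky behavior from that of solutions without atoms.

\begin{theorem}\label{thm:repulsive}
Let $\kappa>0$, let $\phi$ be radially nonincreasing, and let $\rho^0\in\cP_2$ and $u^0\in L^2(\rho^0)$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item Every weak solution $\rho$ of the balance law \eqref{eq:BL} with these data satisfies $\rho(t)\preceq\rho_*(t)$ for all $t$.
\item Let $(\rho,u)$ be a weak solution of \eqref{eq:EPA} with stress $R\ge0$, and assume \eqref{eq:mild} or \eqref{eq:abs}. If $\rho(t)$ has no atoms for a.e. $t$, then $\rho_*(t)\preceq\rho(t)$ for all $t$.
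\item If $\Psi^0$ is nondecreasing, then $\rho_*(t)$ has no atoms for a.e. $t$. Under \eqref{eq:mild}, it is then the least element, in convex order, of the weak solutions of \eqref{eq:EPA} with this property.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), apply Proposition~\ref{prop:comparison} with $\rho_*$ as the subsolution, and use \eqref{eq:time} and \eqref{eq:order}. Part (b) follows from Proposition~\ref{prop:sub} exactly as in Theorem~\ref{thm:attractive}.

For (c), let $v_*=u_*+\Phi*\rho_*$. By \eqref{eq:sub} and Lemma~\ref{lem:lagr}, for a.e. $t>0$ we have
\[
B(m)\triangleq\int_{-1/2}^mv_*(X_*(m',t),t)\,\dd m'\le\A(m,t)\qquad\text{for all }m\in I.
\]
Suppose that $\rho_*(t)$ has an atom at $x$. Then $B$ is affine on $[M_*(x-),M_*(x)]$. It agrees with $\A(\cdot,t)$ at both endpoints, because $\rho_*v_*=(X_*)_\#(a\,\dd m)$. But $\A(\cdot,t)$ is strictly convex, so it lies strictly below this chord. This is a contradiction.
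\end{proof}

For finitely many initial atoms, the sticky particle dynamics give a weak solution of \eqref{eq:BL} by \cite[Theorem 4.4]{LT26}, so part (a) applies to them.

As an illustration, take the example $\rho^0=\delta_0$, $u^0=0$, $\phi=0$ from \cite[Section 6]{LT26}. There $\rho_*(t)$ is the uniform distribution on $[-\frac12\kappa t^2,\frac12\kappa t^2]$. The stationary atom is also a weak solution, which shows that (b) fails if atoms are allowed. By (c), the uniform expansion is the least spread of all the ways in which the atom can dissolve at once, with or without pressure.

\end{document}
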